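# Flat Counter Systems in Parallel: The Decidability Frontier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flat counter systems have Presburger-definable reachability relations and an NP-complete Past LTL model-checking problem, but flatness is lost as soon as two of them run in parallel. We study networks of flat counter systems in which adjacent threads share counters, and we show that reachability is decidable exactly when the topology is a forest. On forests, every network is flattable, even with arbitrary Presburger guards. With linear guards, reachability and model-checking of thread-local Past LTL are PSPACE-complete, and NP-complete when coefficients are written in unary. The upper bounds rest on a new flattening theorem for monotone paths in the plane. We also locate the frontier for sequential systems: reachability and CTL are decidable with two cycles per strongly connected component and undecidable with three, whereas LTL is already undecidable with two.

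## 1. Introduction

**Flat counter systems.** Two counters suffice to make reachability undecidable [21]. A standard remedy is to forbid nested loops. The resulting *flat* systems have effectively Presburger-definable reachability relations [5, 12] and decidable CTL\* model-checking [9]. Many other systems are *flattable*, meaning that finitely many flat unfoldings capture their reachability relation [19]. This is the condition under which acceleration-based verification can terminate [1]. Demri, Dhar and Sangnier [7] proved that model-checking Past LTL over flat counter systems is NP-complete. Later work enriched the logic [8] or the updates [4, 16], while keeping the control graph flat.

**Towards concurrent flat systems.** Flatness does not survive parallel composition. Consider a producer that increments $x$ while $x<b$ and a consumer that decrements $x$ while $x>0$. Each is a single loop, but their product is not flat, and its runs need unboundedly many context switches and counter reversals. Known approaches bound synchronisations and reversals [15], or confine the runs to a given bounded expression [10]. Parameterized networks with shared counters have an undecidable reachability problem [22].

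The closest positive results that we know concern a few guarded translations. Fribourg and Veloso Peixoto [14] express in linear arithmetic the fixpoint of three rules, each guarded by a *single* inequality; see also [13]. They do not cover Boolean or periodic guards, which appear as soon as threads have control states.

**Our contributions.** We place a flat counter system at each vertex of a graph and shared counters on each edge. Neither context switches nor reversals are bounded.

- If the graph is a forest, the network is flattable and its reachability relation is effectively Presburger-definable, for arbitrary Presburger guards (Theorem 4.3).
- On forests, reachability and local Past LTL are PSPACE-complete, and NP-complete with unary coefficients (Theorem 5.3).
- On every other graph, both problems are undecidable (Theorem 6.1).
- For sequential systems, flatness is the right boundary for LTL, but reachability and CTL tolerate exactly one more cycle per component (Corollary 7.2).

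The main tool is Theorem 3.1. The interleavings of two loops are monotone paths in a plane, where the guards create periodic obstacles in regions bounded by lines. We prove that the lowest path between two points consists of polynomially many periodic pieces, wherever the lines are placed. This reduces two threads to path schemas, to which the method of [7] applies.

Several ideas have precedents. The planar picture is the classical progress graph, used for two transactions in [20] and for looping programs with semaphores in [11]. Comparing a minimal path with its translates is familiar from Aubry–Mather theory [2]. Evaluating formulas along planar lanes is in the spirit of [3]. Forests also delimit decidability for certain queue systems [17].

## 2. Networks of Flat Counter Systems and their Logics

### 2.1 Networks

Counters range over $\mathbb Z$. Non-negativity can be imposed by guards, and our lower bounds use only non-negative values. An *atom* is a constraint $\sum_i a_ix_i\sim b$ with integer constants and ${\sim}\in\{<,\le,=,\ge,>\}$. Its *sign* is that of $\sum_i a_ix_i-b$. A *linear guard* is a Boolean combination of atoms. A *Presburger guard* may also use congruences; by quantifier elimination, this covers all Presburger formulas.

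A *counter system* is a finite graph whose states are labelled with propositions and whose transitions carry a guard and an update vector. A transition can be fired if its guard holds, and it adds its update to the counters. The system is *flat* if every strongly connected component (SCC) containing a transition is a single cycle.

**Definition 2.1.** A *topology* is a finite simple undirected graph $\mathcal T$. A *network* over $\mathcal T$ consists of pairwise disjoint sets of counters $X_e$, one for each edge $e$, and a flat counter system, called a *thread*, for each vertex $i$. The transitions of thread $i$ update only counters of edges incident to $i$. Their guards have the form $\bigwedge_{e\ni i}g_e$, where $g_e$ is a guard over $X_e$.

Threads move one at a time, in any order. For two threads joined by an edge, the definition places no restriction on sharing. A thread can record its control state in a counter, and can keep copies of its private counters on all its edges. Since edges without counters and idle threads are harmless, we may assume that a forest is a tree with at least one edge.

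The *local word* of thread $i$ in a run is the sequence of its transitions. A run is *fair* if all local words are infinite.

A *factorization* of a word is an expression
$$u_0v_1^{n_1}u_1\cdots v_k^{n_k}u_k\qquad\text{or}\qquad u_0v_1^{n_1}u_1\cdots u_{k-1}v_k^{\omega}.$$
It has $k$ *loops*, and its *width* is the greatest length of a word $u_h$ or $v_h$. Forgetting the exponents $n_h$ gives a *path schema*. A network is *flattable* if finitely many path schemas suffice to connect every pair of configurations that is connected by a run.

### 2.2 Decision problems

The problem REACH is defined as follows.

- **Input:** a network with linear guards, an initial configuration, a state $q_f$ of one thread, and a linear guard $g_f$ over all counters.
- **Output:** is a configuration with state $q_f$ that satisfies $g_f$ reachable?

Past LTL has the operators next, until, previous and since. A formula is *local* to thread $i$ if it is built from propositions of $i$ and atoms over counters that only $i$ updates. It is evaluated on the sequence of configurations from which $i$ takes its steps. The problem LMC asks whether some fair run from a given configuration satisfies a given Boolean combination of local formulas. For a single thread, this is the problem studied in [7].

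Integers are in binary. *With unary coefficients* means that the updates and the $a_i$ are in unary, while the constants $b$ and the initial values remain in binary.

We use three known facts.

- **(F1)** [7, Section 3] If a Past LTL formula has temporal depth $d$ and $n,n'\ge 2d+5$, then it has the same truth value at the first position of $\sigma_1s^n\sigma_2$ and of $\sigma_1s^{n'}\sigma_2$.
- **(F2)** [18] Past LTL can be evaluated on a word $uv^\omega$ in polynomial time.
- **(F3)** [23, Theorem 17.1] If a system of linear inequalities in $n$ variables, with integer entries of absolute value at most $B\ge2$, has an integer solution, then it has one bounded by $(nB)^{O(n)}$. The number of inequalities is irrelevant.

## 3. Flattening Theorem for Grid Graphs

A *grid graph* has vertex set $\mathbb Z^2$ and edges of the form $(t,y)\to(t+1,y+\varepsilon)$, with *label* $\varepsilon\in\{0,1\}$. We call $t$ the *time*.

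Let $m,M,K\ge1$, and consider $m$ affine functions $at+by+c$, with integers $a,b\in[-K,K]$ and arbitrary $c$. The *type* of a point consists of its residue modulo $M\mathbb Z^2$ and the signs of these functions. A grid graph is an *$(m,M,K)$-graph* if, for some such functions, the set of labels leaving a point depends only on its type.

A path is a function $P$ on an interval of times, and we write $P[t]=(t,P(t))$. A factorization of its label is *uniform* if, for every $h$, the displacement of $v_h$ lies in $M\mathbb Z^2$ and corresponding points in all copies of $v_h$ have the same type.

The difference of two paths changes by at most one at each step. Hence **two paths that exchange their order share a point**, and the pointwise minimum of two paths on the same interval is a path.

Call a path *lowest* if each of its finite subpaths lies on or below every path with the same endpoints. By taking minima, any two connected points are joined by a lowest path. Likewise, if a point starts an infinite path, the pointwise minimum of all such paths is a lowest infinite path.

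**Theorem 3.1 (Flattening).** *Every lowest path of an $(m,M,K)$-graph, finite or extending infinitely to the right, has a uniform factorization with $\mathrm{poly}(m,M)$ loops and width $\mathrm{poly}(m,M,K)$.*

The bounds do not depend on the constants $c$. This is what will make them independent of the initial counter values.

Fix a lowest path $P$, and discard constant functions. The zero set of each remaining function is either a *vertical line* $t=\text{const}$ or the graph of an affine function $\ell$, which we simply call a *line*. The *height* of $(t,y)$ over $\ell$ is $y-\ell(t)$. One step changes it by at most $\kappa=K+1$. Distinct slopes differ by at least $1/K^2$ and at most $2K$. Each line is parallel to some $\pi\in M\mathbb Z^2$ whose time coordinate $T$ satisfies $1\le T\le MK$. Put
$$\mu=\kappa M^2,\qquad H=\kappa(MK+3),\qquad R=\mu+m(H+1).$$

A *strip* over a time interval $J$ is the set of real points with time in the convex hull of $J$ and height over some line $\ell$ in an interval $[\lambda,\lambda+H]$. It is *free* if it meets no line and no vertical line.

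Let $v=(v_t,v_y)\in M\mathbb Z^2$ with $v_t>0$. A time interval $I$ is *$v$-stable* if, whenever $t,t+v_t\in I$, the point $P[t]$ has the type of $P[t]+v$, and $P[t+v_t]$ has the type of $P[t+v_t]-v$. Put
$$Z_v=\{t:\ t,t+v_t\in I\text{ and }P[t+v_t]=P[t]+v\}.$$

The proof rests on two properties.

**(Claim 1)** *If $S$ is a free strip over $J$, there are no times $t_1<t_2<t_3$ in $J$ at which $P$ is respectively below, above and below $S$.*

**(Claim 2)** *If $I$ is $v$-stable, then $Z_v$ is an interval. On every subinterval of $Z_v$, the label of $P$ is a uniform power of a word of length $v_t$, followed by fewer than $v_t$ letters.*

### 3.1 Proof of (Claim 1)

Suppose that such times exist. Let $\pi$ and $T$ belong to the line defining $S$. Call a point *low* if its height is at most $\lambda+\kappa$, and *high* if its height is at least $\lambda+H-\kappa$.

Let $a_1$ be the first time after $t_1$ at which $P$ is high, and $a_0$ the last time before $a_1$ at which it is low. Let $A$ be the subpath on $[a_0,a_1]$. Symmetrically, let $b_0$ be the last time before $t_3$ at which $P$ is high, and $b_1$ the first time after $b_0$ at which it is low. Let $B$ be the subpath on $[b_0,b_1]$.

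Both $A$ and $B$ lie in $S$, and their interior points are neither low nor high. Each takes at least $(H-2\kappa)/\kappa>T$ steps. Moreover $a_1<t_2<b_0$. Since $S$ is convex and free, translation by $\pi$ preserves types within $S$. All translates used below have their times in $[a_0,b_1]$, so they are paths in $S$.

Choose $j\ge1$ with $a_1-T\le b_0-jT<a_1$, and put $B'=B-j\pi$. At time $b_0-jT$, the path $B'$ is high and $A$ is at an interior point. At time $a_1$, the reverse holds. So they share a point. Let $C$ follow $A$ up to that point and $B'$ afterwards.

The path $C$ takes more than $T$ steps, and its only low points are its endpoints. Thus $C+\pi$ starts below $C$, and $C$ ends below $C+\pi$. They therefore share a point $p$.

Now follow $C$ up to $p$, then $C+\pi$ up to $p+\pi$, and so on, and finally follow $C+j\pi$ to its end. This is a path from $P[a_0]$ to $P[b_1]$ inside $S$. At time $t_2$ it is strictly below $P$, a contradiction. ∎

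### 3.2 Proof of (Claim 2)

Let $t_1<t_2$ belong to $Z_v$. Let $A$ be the subpath on $[t_1,t_2]$ and $B$ the subpath on $[t_1+v_t,t_2+v_t]$. By stability, $A+v$ and $B-v$ are paths, with the endpoints of $B$ and $A$ respectively. Since $P$ is lowest, $B\le A+v$ and $A\le B-v$. Hence $B=A+v$, and $[t_1,t_2]\subseteq Z_v$.

On $Z_v$, the labels repeat with period $v_t$ by definition, and the types repeat by stability. ∎

### 3.3 A zone classification for proving Theorem 3.1

**Removing intersections.** For each pair of non-parallel lines $\ell,\ell'$, call the real interval $\{t:|\ell(t)-\ell'(t)|\le R\}$ *bad*. For each vertical line $t=t_0$, call $[t_0-1,t_0+1]$ bad. There are at most $m^2$ bad intervals, each of length between $1$ and $2RK^2$. They contain polynomially many integer times.

The remaining times form at most $m^2+1$ intervals. Fix one of them, $J$. Every bad interval contains an integer, so the convex hull of $J$ avoids all bad intervals.

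**Separating the lines.** Above a line $\ell$, consider the $m$ disjoint strips over $J$ with $\lambda=\mu+1+j(H+1)$, for $0\le j<m$. They lie at heights at most $R$, so only lines parallel to $\ell$ can meet them. There are at most $m-1$ other such lines, so one of these strips is free. Select it, and select a free strip below $\ell$ in the same way. At most $2m$ strips are selected in total.

An interval of times *crosses* a strip if $P$ is above the strip at one of its times and below it at another. Cut $J$ greedily into maximal intervals that cross no selected strip. Every interval except the last crosses some selected strip when extended by one step.

Three successive crossings of the same strip would contain the pattern below, above, below. By (Claim 1), each strip therefore accounts for at most two cuts. We obtain at most $4m+1$ intervals. Fix one of them, $I$.

**Case 1: at some time of $I$, the height over some line $\ell$ lies in $[-\mu,\mu]$.** At that time, $P$ is between the two strips selected for $\ell$. It crosses neither, so its height stays in $[-R,R]$ throughout $I$. This band meets only lines parallel to $\ell$. Hence $I$ is $\pi$-stable, where $\pi=(T,\pi_y)$ is the vector of $\ell$.

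For $t,t+T\in I$, the integer
$$d(t)=P(t+T)-P(t)-\pi_y$$
is the change of height between times $t$ and $t+T$. It varies by at most one per step, and its zero set $Z_\pi$ is an interval by (Claim 2). So $d$ has constant nonzero sign on each of the at most two remaining intervals.

On such an interval, the heights at times $t,t+T,t+2T,\dots$ are strictly monotone with integer differences. The interval thus has at most $(2R+1)T$ elements. By (Claim 2), the label on $I$ has a uniform factorization with at most one loop and polynomial width.

**Case 2: throughout $I$, all heights exceed $\mu$ in absolute value.** Let $V$ be the set of $v\in M\mathbb Z^2$ with $0<v_t\le M^2$ and $0\le v_y\le v_t$. It has at most $M(M+1)$ elements. Translation by $\pm v$ changes heights by at most $\mu$, so $I$ is $v$-stable for every $v\in V$.

The endpoints of the intervals $Z_v$ cut $I$ into at most $2|V|+1$ pieces. Each piece is contained in some $Z_v$ or disjoint from all of them. A piece of the first kind is factorized by (Claim 2). A piece of the second kind has at most $M^2$ elements: among $M^2+1$ consecutive points of $P$, two are congruent, and their difference belongs to $V$.

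Concatenating all these factorizations, with the letters read at bad times and between pieces, gives $O(m^3M^2)$ loops and polynomial width. ∎

### 3.4 Fair paths

Call an infinite path *fair* if it uses both labels infinitely often. A lowest infinite path need not be fair, so a further argument is required.

**Lemma 3.2.** *If a point of an $(m,M,K)$-graph starts a fair path, then it starts one that has a uniform factorization with $\mathrm{poly}(m,M)$ loops and width $\mathrm{poly}(m,M,K)$.*

*Proof.* Let $F$ be a fair path, starting without loss of generality at the origin. By Theorem 3.1, it suffices to find a suitable fair path from any point of $F$. The map $(t,y)\mapsto(t,t-y)$ exchanges the labels and at most doubles $K$. Put $K'=2K$ and $C=4K'+M$.

Suppose first that, from some point on, $F$ satisfies $t\le Cy$ and $t\le C(t-y)$. Delete the edges leaving points that violate these inequalities. This adds two affine functions. A lowest infinite path of the new graph from that point is fair, and Theorem 3.1 applies to it.

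Otherwise we may assume, by symmetry, that $t>Cy$ infinitely often on $F$. Positive slopes are at least $1/K'$. So, for large $y_0$, the convex region
$$\Omega=\{(t,y):y\ge y_0,\ t\ge2K'y\}$$
meets no line and no vertical line. In $\Omega$, the outgoing labels depend only on residues.

There is a path labelled $0^M$ in $\Omega$. If not, $t-My$ grows by less than $M$ during each stay of $F$ in $\Omega$. All stays but at most one begin at a point with $t\le2K'y$. Hence $t\le(2K'+M)y+O(1)$ along $F$, which is impossible because $y\to\infty$. Consequently, for some $y_1$, the label $0$ is available throughout the rows of $\Omega$ congruent to $y_1$ modulo $M$.

Choose a point $(t,y)$ of $F$ with $t>Cy$ and $y\ge\max(y_0,2M^2+1)$. All points $(t',y')$ with $t'\ge t$ and $y\le y'\le2y$ lie in $\Omega$. Among the next $M^2+1$ steps of $F$ labelled $1$, two start at congruent points. Let $p$ be the first of these two points.

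In the graph on residues, the step from $p$ lies on a cycle of length at most $M^2$. This cycle raises the second coordinate by a positive multiple of $M$, so it visits a row congruent to $y_1$. Insert $2K'M^2$ zeros there, and call the resulting word $v$.

The first copy of $v$ from $p$ stays in $\Omega$. Its displacement satisfies $v_t\ge2K'v_y$, so it maps $\Omega$ into itself. Thus $v^\omega$ labels a fair path from $p$, and this factorization is uniform. ∎

## 4. From One Edge to a Forest

A factorization of a run is *uniform* if every $v_h$ restores the control states and every atom has the same sign at corresponding positions in all copies of $v_h$.

**Lemma 4.1.** *Consider a two-thread network with Presburger guards. Every finite or fair run can be replaced by a run with the same initial configuration, the same local words, and a uniform factorization whose number of loops and width are bounded computably in terms of the network alone. For linear guards, the number of loops is polynomial and the width is at most exponential. With unary coefficients, both are polynomial.*

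*Proof.* A run splits into linearly many phases, in each of which both threads stay in one SCC. Consider one phase, and let the two cycles have lengths $a$ and $b$. A trivial SCC is treated as a self-loop with a false guard.

Let $(t,y)$ denote the configuration obtained after $t-y$ steps of the first thread and $y$ steps of the second. It does not depend on the order of these steps. Give it an outgoing label $0$ if the first thread can move, and $1$ if the second can.

Fix the residues of $t-y$ modulo $a$ and of $y$ modulo $b$. Then $ab$ times each counter is an integer affine function of $(t,y)$. We use these expressions on all of $\mathbb Z^2$. The counter values at the start of the phase affect only their constant terms.

Let $D$ be a common multiple of the moduli in the guards, with $D=1$ for linear guards. We have obtained an $(m,M,K)$-graph in which:

- $m$ is at most $ab$ times the number of atoms;
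- $M=abD$;
- $K$ is polynomial in the size of the network, its largest coefficient and its largest update.

Replace each finite phase by the lowest path with the same endpoints and apply Theorem 3.1. To an infinite phase, apply Lemma 3.2. The local words do not change. ∎

For an edge $e=\{i,j\}$, let $\mathcal N_e$ be the network formed by threads $i$ and $j$, keeping only the counters $X_e$ and the guards $g_e$.

**Lemma 4.2.** *Let the topology be a tree, and let $(w_i)_i$ be words that are all finite or all infinite. They are the local words of a run from a configuration $c$ if and only if, for each edge $e=\{i,j\}$, the words $w_i,w_j$ are the local words of a run of $\mathcal N_e$ from the restriction of $c$. Moreover, bounds on the number of loops and the width of the latter runs yield computable bounds for the former.*

*Proof.* Only the endpoints of $e$ update or test $X_e$. So an interleaving of the $w_i$ is a run exactly when its projection on every edge $e$ is a run of $\mathcal N_e$. It remains to construct an interleaving with prescribed projections on the edges.

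We add one leaf $j$ at a time, with neighbour $i$. Let $W$ be the interleaving constructed so far, and let $U$ be the prescribed interleaving of $w_i$ and $w_j$. Repeat the following.

- If the next letter of $U$ belongs to $j$, output and consume it.
- Otherwise, output and consume the next letter of $W$. If it belongs to $i$, consume the same letter in $U$.

The output projects onto both $W$ and $U$. In the infinite case, both words are consumed entirely because $w_i$ is infinite.

Suppose that $W$ and $U$ have factorizations of width at most $L$. While each reading position stays in one factor $u_h$ or $v_h^{n_h}$, the next move depends only on the pair of offsets in the words $u_h$ or $v_h$ being read. There are at most $L^2$ such pairs. The output during this time therefore has the form $uv^nu'$, with $u,v,u'$ of length at most $L^2$. The number of these stretches is bounded by the total number of factors. ∎

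**Theorem 4.3.** *Every network over a forest, with Presburger guards, is effectively flattable. Its reachability relation is effectively Presburger-definable.*

*Proof.* Project a finite run on every edge, apply Lemma 4.1, and recombine by Lemma 4.2. The new run has the same local words, hence the same endpoints. It follows one of finitely many computable path schemas. Along a schema, the counters are affine in the exponents and in the index of the current copy of a loop. So a Presburger formula can state that all guards hold. ∎

## 5. Model-checking over Forests

### 5.1 Characterizing runs by a system of inequalities

A *signed schema* is a path schema together with a prescribed sign for every atom at every position of the words $u_h$ and $v_h$. It is *valid* if the control states match, every $v_h$ restores them, and the signs make the guards true.

Given the initial configuration, we associate with it a linear system over the exponents $n_h\ge1$, following [7, Section 5]. The system requires the prescribed signs at each position of each $u_h$, and at each position of the first and last copies of each $v_h$. For a final loop $v_k^\omega$, it requires them in the first copy, and we also check:

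> **(∗)** At each position of $v_k$, the effect of $v_k$ on each atom is zero or has the sign prescribed for that atom.

The value of an atom is affine in the index of the copy. So the solutions are exactly the exponents for which all prescribed signs are correct.

The number of occurrences of each transition is affine in the exponents, or infinite. In a flat thread, these numbers determine a path from a given state: the transitions outside cycles determine the sequence of SCCs, and the counts determine how far the path goes around each cycle. Thus equality of local words in two schemas is expressed by linear equations, once their infinitely repeated transitions agree.

Finally, a local word has a factorization with linearly many loops and linear width. At each position of a loop, an atom of a local formula changes sign at most twice. Splitting the powers accordingly gives a signed schema of polynomial size for these atoms. We call it a *local schema*.

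### 5.2 The algorithm

**Algorithm 1** (for LMC, with local formulas of temporal depth at most $d$).

1. For every edge $e$, guess a valid signed schema for a fair run of $\mathcal N_e$, within the bounds of Lemma 4.1.
2. For every thread, guess a local schema.
3. For each exponent $n$ of a local schema, guess $\bar n=\min(n,2d+5)$. Check the specification on the words with exponents $\bar n$.
4. Form the conjunction of the systems of all schemas, the constraints expressing $\min(n,2d+5)=\bar n$, and the equations stating that each edge schema has the local words given by the local schemas of its endpoints.
5. Guess a solution with polynomially many bits and check it.

For REACH, use finite schemas. In place of step 3, check the final state, guess signs for the atoms of $g_f$ that make it true, and require these signs at the final counter values.

**Lemma 5.1.** *Over forests, REACH and LMC are in PSPACE. With unary coefficients, they are in NP.*

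*Proof.* If the algorithm accepts, Lemma 4.2 yields a run, which satisfies the specification by (F1). Conversely, a witnessing run provides the guesses of steps 1–3 by Lemma 4.1, and makes the system of step 4 solvable. That system has polynomially many variables and entries of at most exponential magnitude. By (F3), it has a solution with polynomially many bits.

With unary coefficients, all guessed objects have polynomial size, and step 3 takes polynomial time by (F2). This gives NP.

With binary coefficients, the edge schemas may be too wide to store. However, we have just shown that a positive instance has a witness whose local exponents are at most exponential. Its edge runs have at most exponential length, or have the form $uv^\omega$ with $u,v$ of at most exponential length and $v$ satisfying (∗).

So guess the local schemas and their exponents in binary, and check them and the specification or target. Then guess each edge run letter by letter, storing only the configuration and the positions in the two local words. For a final loop $v$, check that both threads have reached their last cycles, and guess the effect of $v$ in advance. Verify (∗) while reading $v$. At the end, verify the effect, that both threads have moved, and that their states are restored. This uses nondeterministic polynomial space, which equals PSPACE. ∎

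### 5.3 A matching lower bound

**Lemma 5.2.** *REACH is PSPACE-hard for two threads, each having a single cycle.*

*Proof.* We reduce from the truth of a formula $Q_nx_n\cdots Q_1x_1\,F$, where $F$ is built from literals by binary $\wedge$ and $\vee$.

*Evaluation by monotone maps.* Expand the quantifiers into a complete AND/OR tree with a copy of $F$ at each leaf. Give each node a *rank* greater than those of its children. Literals have rank $1$, all copies of $F$ have the same ranks, at most $h$, and the nodes for $x_d$ have rank $h+d$. Put $D=h+n$.

Traverse the tree from left to right with a register $k\in[-D,D]$, initially $0$, applying these maps.

- At a literal, send $0$ to $1$ if the literal is true, and to $-1$ otherwise.
- Between the children of an OR node of rank $\rho$, send $[1,\rho]$ to $\rho$ and $[-\rho,0]$ to $0$.
- Between the children of an AND node of rank $\rho$, send $[-\rho,-1]$ to $-\rho$ and $[0,\rho]$ to $0$.

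All other values are unchanged, so these maps are monotone. By induction, traversing a subtree of rank $\rho$ fixes every $k$ with $|k|>\rho$. It sends $0$ into $[1,\rho]$ if the subtree is true, and into $[-\rho,-1]$ otherwise.

The traversal consists of rounds $x=0,\dots,X-1$, where $X=2^n$. Round $x$ processes $F$ under the bits of $x$. It then applies the map for $x_d$ if $x\equiv2^{d-1}-1\pmod{2^d}$. Thus every round executes the same list of polynomially many instructions, say $s$ of them, of the form "if $\tau(x)$, apply $f$, else apply $f'$". Each test $\tau$, and also its negation, can be written as
$$(x+\alpha)\bmod\beta<\alpha',\qquad 0\le\alpha<\beta,\quad 0<\alpha'<\beta.$$

*Evaluation by increments.* Put $\Lambda=2D+1$ and $W=s\Lambda$. Before instruction $j\in[0,s-1]$ of round $x$, represent $k$ by $y=Wx+j\Lambda+D+k$. A *move* $(r,\tau)$ increments $y$ if $y=Wx+r$ and $\tau(x)$ holds.

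To implement $f$ under the test $\tau$, take $k=D,D-1,\dots,-D$ in this order. For each $k$, list the moves $(r,\tau)$ with $r$ increasing from $j\Lambda+D+k$ to $(j+1)\Lambda+D+f(k)-1$. A register with value $k$ is unaffected by the earlier lists, which start above it. Its own list takes it to the representation of $f(k)$. The later lists do not affect it, since $f$ is monotone.

Treat $f'$ likewise under $\neg\tau$. A round becomes a polynomial list of moves $(r_\sigma,\tau_\sigma)$, for $0\le\sigma<S$.

*The two threads.* The second thread is a cycle of length $W$. Each of its steps increments $y$, which it stores as $y_1=\lfloor y/W\rfloor$ and $y_0=y\bmod W$. The first thread is a self-loop incrementing $t$. Initially $t=0$ and $y=D$.

Move $\sigma$ of round $x$ is allotted the $X$ values $t=(Sx+\sigma)X+z$, with $0\le z<X$. The offset $z$ sweeps through all candidate quotients for the test. Define the linear terms
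$$\xi_\sigma=y_1-\lfloor r_\sigma/W\rfloor,\qquad z_\sigma=t-(S\xi_\sigma+\sigma)X,$$
and the linear guard
$$g=(t<SX^2)\wedge\bigvee_\sigma\bigl(y_0=(r_\sigma\bmod W)\ \wedge\ 0\le z_\sigma<X\ \wedge\ 0\le\xi_\sigma+\alpha_\sigma-\beta_\sigma z_\sigma<\alpha'_\sigma\bigr).$$
Guard the second thread by $g$ and the first by $\neg g$.

During the times allotted to $(x,\sigma)$, only disjunct $\sigma$ can hold. It holds exactly when $y=Wx+r_\sigma$, the test is true, and $z$ is the quotient of $x+\alpha_\sigma$ by $\beta_\sigma$. This quotient is less than $X$. So the move is executed correctly.

Give the first thread an exit to $q_f$, guarded by $t=SX^2\wedge y>WX+D$. The exit can be taken exactly when the formula is true. ∎

Reachability of a control state reduces to LMC on the same topology: let every thread exit from any state to an idle self-loop, and ask for "eventually $q_f$". NP-hardness with unary coefficients already holds for one thread [7, Section 4]. We have proved the following.

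**Theorem 5.3.** *Over forests, REACH and LMC are PSPACE-complete, and NP-complete with unary coefficients. This holds whether the forest is part of the input or is any fixed forest with an edge.*

## 6. Undecidability on Cycles

**Theorem 6.1.** *For every fixed topology containing a cycle, REACH and LMC are undecidable.*

*Proof.* We reduce from the halting problem for deterministic two-counter machines started with zero counters [21]. Each step changes the counters by at most one.

*Profiles.* The *profile* of a machine configuration consists of its state, its two counters modulo $5$, and the outcomes of the two zero tests. Number the profiles $0,\dots,N-1$. Write $\gamma\Rightarrow\gamma'$ if some configuration of profile $\gamma$ has a successor of profile $\gamma'$. We use the following observation.

> **(†)** If two configurations have profiles $\gamma\Rightarrow\gamma'$ and their corresponding counters differ by at most $2$, then the second is the successor of the first.

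Indeed, the true successor has the state and residues specified by $\gamma'$. Its counters are within $3$ of those of the second configuration, so they are equal.

*The threads.* Name the vertices of the cycle $Y,C_1,\dots,C_r,Z$ in order, where $r\ge1$. The rest of the topology is unused. Each thread is a self-loop that increments its *position*, and each edge stores the positions of its endpoints. We first use Presburger guards.

The $C_i$ are *clocks*. Their positions $t_i$ are constrained by $t_{i+1}\le t_i\le t_{i+1}+1$, so $0\le t_1-t_r<r$. The clock of $Y$ is $C_1$, and the clock of $Z$ is $C_r$.

Clock positions are divided into equal *periods*, numbered from $0$. In even periods, $Y$ is the *mover* and $Z$ the *holder*; in odd periods the roles are exchanged. A period consists of:

- a *moving part* of $32N$ positions;
- one *arrival* position;
- a *meeting part* of $r(N+1)$ positions, numbered from $0$, in which position $r(\gamma+1)$ is called *slot* $\gamma$.

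Write the position of $Y$ or $Z$ as
$$8(Nw+\gamma)+\lambda,\qquad 0\le\gamma<N,\quad 0\le\lambda<8.$$
We call $\gamma$ its *profile* and $\lambda$ its *level*. Its *value* is $w-2\nu$, where $\nu$ counts the periods so far, including the current one, in which it is the mover. The values of $Y$ and $Z$ represent the first and second machine counters.

Initially the clocks are at $0$, and both threads have $w=0$ and the initial profile. The levels of $Y$ and $Z$ are $7$ and $3$.

The edge between each of $Y,Z$ and its clock enforces three rules.

1. In the moving part, only the mover may step, and only when its position has the parity of its clock. Its clock may leave this part only if the mover has level $0$ and its value is a natural number with the residue and zero flag specified by its profile.
2. At the arrival position, only the holder may step, from level $3$ to level $4$. Its clock waits until it has done so.
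3. In the meeting part, a thread may step only in a permitted slot, from a position not congruent to $3$ modulo $4$. Its clock cannot step while that position is $1$ or $2$ modulo $4$, and cannot leave the part until it is $3$ modulo $4$. A thread of profile $\gamma$ is permitted only slot $\gamma$, except that $Z$, when it is the holder, is permitted exactly the slots $\gamma'$ with $\gamma\Rightarrow\gamma'$.

Thus each of $Y,Z$ makes exactly three steps in the meeting part, all in one slot. The edge between $Y$ and $Z$ enforces one more rule.

4. Neither thread may step from a position congruent to $1$ modulo $4$ while the other is at a position congruent to $0$ modulo $4$.

Finally, $C_r$ may exit to $q_f$ at the first position of an even period if the profile of $Z$ is halting.

*Soundness.* Consider a period that all clocks have completed. Let $\gamma_Y$ and $\gamma_Z$ be the slots used in it.

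When $Y$ makes its second meeting step, $C_1$ is at slot $\gamma_Y$. So $C_r$ is in the same meeting part, at or before that slot. By rule 4, $Z$ has already made its first step. Hence $\gamma_Z\le\gamma_Y$.

When $Z$ makes its second step, $C_1$ is fewer than $r$ positions beyond slot $\gamma_Z$, and $Y$ has already started. Hence $\gamma_Y\le\gamma_Z$. The two slots are therefore equal.

By rule 1, a mover makes at most $32N$ steps in the moving part, going from level $7$ to level $0$. If its value changes by $e$ and its profile goes from $\gamma$ to $\gamma'$, the number of these steps is
$$8(2N+Ne+\gamma'-\gamma)-7. \tag{1}$$
It follows that $|e|\le2$.

Suppose that both threads have profile $\gamma$ before an even period. Equality of slots forces $Y$ to acquire a profile $\gamma'$ with $\gamma\Rightarrow\gamma'$. In the next period, it forces $Z$ to acquire the same $\gamma'$. By rule 1, their values agree with $\gamma'$. By (†), the two periods simulate one machine step. So $q_f$ is reachable only if the machine halts.

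*Completeness.* Advance the clocks together, letting $Y$ and $Z$ act only when all clocks agree. For $|e|\le1$, the number (1) lies between $1$ and $32N-15$, so the mover can make the required steps. Rule 4 does not block it, because the holder is at level $3$. In the common slot, let $Y$ and $Z$ step alternately. This respects rule 4. So the machine's computation can be simulated.

*Linear guards.* Let $D$ be a common multiple of the moduli in the quantifier-free guards. Unroll each self-loop into a cycle of length $D$, and also store each position modulo $D$. Congruences then become Boolean combinations of equalities. This proves the result for REACH, and the reduction preceding Theorem 5.3 gives it for LMC. ∎

## 7. Global Properties and the Special Case of Two Cycles

We now let formulas observe entire configurations, through propositions and Presburger constraints on all counters. CTL is generated by the Boolean operations and by $\mathsf{EX}$, $\mathsf{EU}$ and $\mathsf{EG}$, where $\mathsf{EG}$ refers to infinite runs.

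**Theorem 7.1.** *For two-thread networks with Presburger guards, the set of configurations satisfying a CTL formula is effectively Presburger-definable. LTL model-checking is undecidable, even for two unguarded self-loops.*

*Proof.* For CTL, record the control states in counters and proceed by induction. The Boolean cases and $\mathsf{EX}$ are immediate. For $\mathsf E(\varphi\,\mathsf U\,\psi)$, conjoin the Presburger definition of $\varphi$ to all guards and apply Theorem 4.3. For $\mathsf{EG}\varphi$, do the same and add a step counter. By König's lemma, an infinite run exists exactly when arbitrarily long finite runs exist, which is a Presburger condition.

For LTL, we use FRACTRAN [6]. Given a list of positive fractions, it repeatedly multiplies an integer $n\ge1$ by the first fraction that gives an integer, and halts when there is none. Halting is undecidable. Multiplying all fractions by a large prime that divides no denominator does not affect which fraction is selected. So we may assume that all fractions exceed $1$.

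Let the two loops increment $x$ and $y$, starting from $x=y=n$. Define:

- $\mathit{right}$ as $(x\text{ even})\leftrightarrow\mathsf X(x\text{ odd})$, which says that the next step increments $x$;
- $\mathit{turn}$ as "$x=fy$, where $f$ is the fraction selected for $y$";
- $\mathit{halt}$ as "$x=y$ and no fraction applies to $y$".

The formula
$$\mathit{right}\wedge\Bigl(\bigl[\mathsf X\,\mathit{right}\leftrightarrow\bigl(\mathsf X(x=y)\vee(\mathit{right}\wedge\neg\mathsf X\,\mathit{turn})\bigr)\bigr]\ \mathsf U\ \mathit{halt}\Bigr)$$
forces a run to go from $(n,n)$ to $(fn,n)$, then to $(fn,fn)$, and so on. Some run satisfies it exactly when the program halts. ∎

These results also apply to a single counter system that is not flat. A cycle is *elementary* if it repeats no state.

**Corollary 7.2.** *Consider counter systems with Presburger guards.*

1. *If every SCC has at most two elementary cycles, the system is effectively flattable, and reachability and CTL model-checking are decidable.*
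2. *With three self-loops on one state, reachability is undecidable.*
3. *With two self-loops on one state, LTL model-checking is undecidable.*

*Proof.* In an SCC, every transition lies on an elementary cycle. So, if there are exactly two such cycles, they share a state $q$. Removing $q$ leaves an acyclic graph. A path in this SCC therefore consists of a bounded prefix, a sequence of complete turns of the two cycles from $q$, and a bounded suffix.

A complete turn is a single translation with a Presburger guard. Regard the two turns as two threads and apply Theorem 4.3. An SCC with one cycle is already flat, and a run visits boundedly many SCCs. This gives flattability and definability. The CTL argument of Theorem 7.1 then applies unchanged.

For (2), take the product of the three self-loops in the proof of Theorem 6.1, with $r=1$ and before the guards are made linear. Part (3) is the second half of Theorem 7.1. ∎

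## 8. Conclusion

The table summarizes the results. Complexities refer to linear guards, and parentheses give the complexity with unary coefficients. The first row is from [7, 9].

| Class of systems | Reachability | Local Past LTL | Global properties |
|---|---|---|---|
| One flat system | NP-complete | NP-complete | CTL\* decidable |
| Two threads | **PSPACE-complete (NP-complete)** | **PSPACE-complete (NP-complete)** | **CTL decidable, LTL undecidable** |
| Forests | **PSPACE-complete (NP-complete)** | **PSPACE-complete (NP-complete)** | LTL undecidable |
| Any topology with a cycle | **undecidable** | **undecidable** | undecidable |
| Two cycles per SCC | **decidable** | — | **CTL decidable, LTL undecidable** |
| Three cycles per SCC, Presburger guards | **undecidable** | — | undecidable |

The decidable cases all come from one fact: monotone paths in the plane cannot cross without meeting. We have not determined the exact complexity of CTL for two threads. We also leave open whether reachability games between two flat threads have Presburger-definable winning regions.
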